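\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\epsilon}
\let\phi\varphi

\title{Unimodality for every shape with a large Durfee square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There is an absolute constant $K$ such that, for every Young diagram containing a $K\times K$ square, the number of partitions of $k$ fitting inside the diagram is unimodal in $k$. For all such diagrams this answers Stanton's unimodality question and confirms a conjecture of Zbarsky.
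\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a Young diagram and count, for each $k$, the partitions of $k$ that fit inside it. These numbers are the rank sizes of a lower interval in Young's lattice, and also the even Betti numbers of a Schubert variety in a Grassmannian. For a rectangle they rise and then fall, by a theorem of Sylvester. Stanton \cite{St} asked what happens for other shapes. He proved unimodality for at most three rows, found infinitely many counterexamples with four rows and some with six, and conjectured that staircases are unimodal. Stanley and Zanello \cite{SZ} found a similar picture for distinct parts, and Alpoge \cite{Al} proved their conjecture on truncated staircases analytically. Zbarsky \cite{Zb} treated long, nearly rectangular shapes, and shapes whose first row holds half of the cells. He conjectured that, apart from finitely many shapes with six rows or six columns, every counterexample has four rows or four columns. The asymptotic results of \cite{Al,Zb} fix the number of rows and let the rows grow. For a general shape, Bj\"orner and Ekedahl \cite{BE} showed that the numbers increase up to the middle rank. Here we prove unimodality for every shape containing a square of a certain fixed size, with no assumption on its proportions.

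\section{Preliminaries}

We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ for $A\ll B\ll A$. Many arguments concern a sequence of shapes. There $o(\cdot)$ refers to the sequence, implied constants may depend on it, and we pass to subsequences without comment. Put $\nabla p(k):=p(k)-p(k-1)$ and $\Delta u_c:=u_{c-1}-2u_c+u_{c+1}$.

A \emph{shape} is a partition $\lambda$. It has $\ell$ rows, its Durfee square has side $d=d(\lambda)$, and
\[G_\lambda(q):=\sum_{\mu\subseteq\lambda}q^{|\mu|}=:\sum_k a(k)q^k.\]
For bounded $\ell$ we have $G_\lambda(1)\asymp\prod(\lambda_i+1)$. Lengthening the first row of $\mu$ gives Stanton's identity
\begin{align}\label{AB}\nabla a(k)=A(k)-B(k),\end{align}
where $A(k)$ counts the $\mu$ of size $k$ with $\mu_1=\mu_2$, and $B(k)$ counts those of size $k-1$ with $\mu_1=\lambda_1$.

Let $\mu\subseteq\lambda$ be uniformly random. Write $x_i:=\mu_i$ and $x_0:=\lambda_1$, and let $h_c$ be the number of cells $(i,j)\in\mu$ on the diagonal $j-i=c$. Both $(x_i)$ and $(h_c)$ are Markov chains. Given two rows, the \emph{block} between them is a uniform subpartition of a smaller shape. The same holds on either side of a given diagonal. Let $X:=|\mu|$, with standard deviation $\sigma=\sigma(\lambda)$, and put $p(k):=\P(X=k)$ and $\phi(\theta):=\E e^{i\theta X}$. We use four standard tools.

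\emph{Monotonicity} \cite{FKG,Ho}. For the uniform measure on a finite distributive lattice, increasing functions are positively correlated. Conditioning on an increasing event, or on a larger value of a row or diagonal, gives a law that can be coupled above the original one.

\emph{Log-concavity} \cite{Pr,Bo}. Linear images and weak limits of log-concave laws are log-concave. Such a law has a log-concave density unless it lies in a hyperplane. A log-concave density on $\R$ with mean $0$ and variance $1$ has maximum in $[1/\sqrt{12},1]$, and decays exponentially with absolute constants.

\emph{The discrete Pr\'ekopa--Leindler inequality} (\cite{KL}, \cite[Theorem 1.2]{HKS}). For $f_1,\dots,f_4:\Z^n\to[0,\infty)$,
\begin{align}\label{PL}f_1(x)f_2(y)\le f_3\left(\left\lfloor\tfrac{x+y}2\right\rfloor\right)f_4\left(\left\lceil\tfrac{x+y}2\right\rceil\right)\ \text{for all }x,y\quad\Longrightarrow\quad\sum f_1\sum f_2\le\sum f_3\sum f_4.\end{align}
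Subpartitions of $\lambda$ are closed under rounded midpoints, in row and in diagonal coordinates. So each $x_i$ and each $h_c$ has a log-concave distribution. If $Y$ is a vector of linear statistics which rounding moves by at most $r$, then
\begin{align}\label{mid}\P(Y\in S)\,\P(Y\in S')\le\P\left(\operatorname{dist}\left(Y,\tfrac{S+S'}2\right)\le r\right)^2.\end{align}
In particular, limit laws of such vectors are log-concave when $r\to0$.

\emph{Rectangles} \cite{MW}. For an $m\times n$ rectangle, $\sigma^2=mn(m+n+1)/12$, and $X$ is asymptotically normal as $m,n\to\infty$. By the product formula its fourth cumulant is $-\frac1{120}\sum_{i\le m}((n+i)^4-i^4)\le0$, so H\"older's inequality gives $\E|X-\E X|\ge\sigma/\sqrt3$.

\section{Main result}

\begin{thm}\label{main}
There is an absolute constant $K$ such that $G_\lambda(q)$ is unimodal whenever $d(\lambda)\ge K$.
\end{thm}

Stanton's example $(8,8,4,4)$ shows that $K\ge5$. Our proof uses compactness and gives no value of $K$. Large staircases are a special case. It also follows that only $n^{O(1)}$ of the partitions of $n$ are nonunimodal. We do not treat distinct parts. For shapes with a small Durfee square we obtain only the following statement, which confines any failure to the top of the sequence.

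\begin{thm}\label{almost}
Let $\eps>0$. For all but finitely many $\lambda$, the sequence $\min(a(k),(1-\eps)\max a)$ is unimodal.
\end{thm}

The plan is as follows. The limit laws of $X$ include Gaussians, areas under conditioned Brownian paths and volumes of slices of polytopes, and we do not classify them. We show that they are all log-concave, and that $\phi$ decays quickly unless a few rows and columns carry the variance. This controls the sign of $\nabla a$ wherever $a$ is neither tiny nor nearly maximal. An induction then handles the tails. (Odlyzko and Richmond \cite{OR} combined a central estimate with an induction for products such as $\prod(1+q^i)$.) The induction carries an invariant which keeps it away from small shapes, where its conclusion is false. Finally we show that the limit density has a strictly negative second derivative at its maximum, apart from degenerate cases which we treat directly. This last step plays the role of the strict log-concavity of the Irwin--Hall density in \cite{Al}.

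\section{Proof of Theorems \ref{main} and \ref{almost}}

\subsection{Measuring the variance.}

Given the other rows, $x_i$ is uniform on an interval, and
\begin{align}\label{bath}2\,\E[x_i\mid\text{other rows}]=x_{i-1}+x_{i+1}-(x_{i-1}-\lambda_i)_+.\end{align}
So the mean gaps $\gamma_i:=\E(x_i-x_{i+1})$ are nonincreasing. The distribution of $\lambda_1-x_1$ is nonincreasing and log-concave, whence
\begin{align}\label{atom}\P(x_1=\lambda_1)\le1/(1+\gamma_0).\end{align}
Since $(\lambda_2,\lambda_3,\dots)\subseteq\lambda$, monotonicity also gives
\begin{align}\label{shift}0\le\E[X\mid x_1=\lambda_1]-\E X\le\lambda_1.\end{align}

\begin{lem}\label{size}
Every shape satisfies $\lambda_j\ll\sigma j^{-1/6}$. Hence $\lambda_1+\ell\ll\sigma$, $d\ll\sigma^{6/7}$ and $\sigma\le|\lambda|\ll\sigma^2$. If $\lambda_1\gg\sigma$, then $\P(x_1=\lambda_1)\ll1/\sigma$.
\end{lem}

\begin{proof}
Conditioning on $x_2$ shows that $\gamma_0\ll\sigma$. Let $2\le L\le j$ be powers of two, and condition on $x_j,x_{j+L},\dots,x_{2j}$. The block between $x_i$ and $x_{i+L}$ is a random partition in an $(L-1)\times(x_i-x_{i+L})$ rectangle, conditioned on a decreasing event. Suppose that this conditioning lowers its mean size by $\delta$. By monotone coupling, the conditional standard deviation $\tau$ of its size satisfies
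\[\tau\ge\tfrac16\sqrt{L-1}\,(x_i-x_{i+L})-2\delta.\]
In a rectangle the mean rows interpolate linearly, so $\E\delta\le L^2(\gamma_i-\gamma_{i+L})$. Summing over the $j/L$ blocks, and using $\sigma^2\ge\sum\E\tau^2$, we get
\[\sigma\sqrt{j/L}\ge\tfrac16\sqrt{L-1}\,j\gamma_{2j}-2L^2\gamma_j.\]
With $L$ a small multiple of $j^{2/3}$ this gives $\gamma_{2j}\le\gamma_j/4+O(\sigma j^{-7/6})$ for large $j$. Thus $\gamma_j\ll\sigma j^{-7/6}$ and $\E x_j\ll\sigma j^{-1/6}$. Comparison with the $2j\times\lambda_{2j}$ rectangle gives $\lambda_{2j}\le2\E x_j$. Finally $\lambda_1\le j\gamma_0+O(\sigma j^{-1/6})$ for all $j$. This bounds $\lambda_1$, and with \eqref{atom} it proves the last claim.
\end{proof}

For diagonals, let $\eta_c:=h_c-h_{c+1}+1_{c<0}\in\{0,1\}$, the indicator of a vertical step in the boundary of $\mu$. Then $\eta_{c-1}-\eta_c=\Delta h_c+1_{c=0}$. This equals $1$ if $\mu$ has an addable cell on diagonal $c$, equals $-1$ if it has a removable one, and is $0$ otherwise. There is a \emph{contact} at $c$ if $\mu$ has an addable cell there which lies outside $\lambda$. Equivalently, $\lambda$ has an addable cell on diagonal $c$ and both $h_{c\pm1}$ are maximal. So contact is an increasing event.

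Let $\beta_c$ be the probability of contact, and let $s_c\ge0$ be the amount by which conditioning on it raises $\E X$. Let $r_c$ be the probability of a removable cell at $c$, and put $u_c:=\Cov(h_c,X)\ge0$. Pairing each $\mu$ having a removable cell at $c$ with the result of removing it, we find
\begin{align}\label{contact}\beta_c=\E\eta_{c-1}-\E\eta_c,\qquad\beta_cs_c=\Delta u_c+r_c.\end{align}
The same pairing gives the analogue of \eqref{bath} for $h_c$, with the indicator of contact minus $1_{c=0}$ in place of $(x_{i-1}-\lambda_i)_+$.

\begin{lem}\label{rough}
Let $(y_i)$ be the chain of rows or of diagonals, read in either direction, and fix $j$. Then
\[T_n(z):=\E[y_{j+n}\mid y_j=z+1]-\E[y_{j+n}\mid y_j=z]\quad\text{and}\quad\Gamma_n:=\Cov(y_j,y_{j+n})\]
are convex and nonincreasing in $n\ge0$. The sum $Y:=\sum_{n>0}y_{j+n}$ satisfies
\[\Var Y\ge\sum_{n>0}(2n-1)\Gamma_n,\qquad\E\Var(Y\mid y_j)\ge\tfrac14\Var Y.\]
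\end{lem}

\begin{proof}
By \eqref{bath}, its analogue, and monotonicity, $T_n(z)$ is convex in $n$. It starts at $1$ and ends at $0$. So $T_n(z)=\P(W_z\ge n)$, where $W_z$ is a mixture of uniform distributions on sets $\{0,\dots,m\}$. In particular $(\E W_z)^2\le\frac34\E W_z^2$.

Let $k(z,z'):=\Cov(1_{y_j>z},1_{y_j>z'})\ge0$. Then $\Gamma_n=\sum k(z,z')T_n(z)$, which proves the first claim. That claim, applied at $i'$, gives $\Cov(y_i,y_{i'})\ge\Cov(y_j,y_{i'})$ for $j\le i\le i'$. Hence
\[\Var Y\ge\sum(2n-1)\Gamma_n=\sum k(z,z')\E W_z^2\ge\tfrac43\sum k(z,z')\,\E W_z\,\E W_{z'}=\tfrac43\Var\E[Y\mid y_j].\qedhere\]
\end{proof}

For $c<c'$, the lemma shows that $\E[\eta_c\mid h_{c'}]$ is decreasing and $\E[\eta_{c'}\mid h_{c'}]$ is increasing. The two steps are independent given $h_{c'}$, so
\begin{align}\label{neg}\Cov(\eta_c,\eta_{c'})\le0.\end{align}

\subsection{Passing to the limit.}

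\begin{lem}\label{limit}
If $Y$ is a sum of some rows or of some diagonals, then $(Y-\E Y)/\sigma$ has uniformly exponential tails. When $\sigma\to\infty$, every limit law of $(x_1,X-\E X)/\sigma$ is log-concave.
\end{lem}

\begin{proof}
Rounding moves $Y$ by at most $\lambda_1+\ell\ll\sigma$. By \eqref{mid} and Chebyshev's inequality, either tail $P(u):=\P(\pm(Y-\E Y)\ge u)$ satisfies $\frac34P(2u+C\sigma)\le P(u)^2$. Iterating from $P(2\sigma)\le\frac14$ proves the first claim.

By \eqref{contact} we have $\sum\beta_c=1$, $\sum\beta_c|c|=2\E h_0\le2d$ and $\sum\beta_cs_c=\sum r_c\le2d$. So some $c$ with $\beta_c>0$ has $|c|+s_c\le4d=o(\sigma)$. By monotone coupling, conditioning on contact at $c$ does not change the limit law. The conditioning splits $\mu$ into two independent parts, one with $O(d)$ rows and the other with $O(d)$ columns. Apply \eqref{mid} to the first part and to the transpose of the second.
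\end{proof}

\subsection{Bounding the Fourier transform.}

\begin{lem}\label{fourier}
Let $|\theta|\le\pi$ and $T:=|\theta|\sigma$.
\begin{enumerate}
\item[(a)] Every shape satisfies $|\phi(\theta)|\ll T^{-1/3}$.
\item[(b)] For each $N$ there is $\eps>0$ such that, if $\lambda_1+\ell\le\eps\sigma$, then
\[\E\left|\E[e^{i\theta X}\mid\text{first row and first column of }\mu]\right|\ll_NT^{-N}.\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1.} Suppose that (a) holds with constant $Q$, for $|\theta|\le\theta_0$ and all shapes smaller than $\lambda$. We prove (b) for $\lambda$ and $|\theta|\le\theta_0$. Here $\eps$ will depend only on $N$, and the implied constant only on $N$ and $Q$. We may take $T$ large.

The first $d$ rows and the first $d$ columns cover $\lambda$. By positive correlation we may assume, after transposing, that $\Var(x_1+\dots+x_d)\ge\sigma^2/4$. Condition on $x_{d+1}$. By Lemma \ref{rough}, the first $d$ rows form a block whose conditional variance $\tau^2$ has mean at least $\sigma^2/16$.

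Given any block, consider the seminorm $(\E\Var(\,\cdot\mid\text{end rows}))^{1/2}$. A single row has seminorm at most $\eps\sigma$. So, for small $\eps$, some row divides the block into two parts which each have at least a third of its seminorm. Conditioning on that row loses at most a further factor $2$, by Lemma \ref{rough}. Repeating this, we obtain $m=m(N)$ blocks at fixed positions, each with $\E\tau^2\gg\sigma^2$. Lemma \ref{limit} gives $\E\tau^4\ll\sigma^4$, so each block has $\tau\gg\sigma$ with probability $\gg1$.

Let $\pi(z)$ be the number of fillings of a block whose pair of end rows is $z$. Let $\sigma T^{-1/7}\le w\le\sigma$, so that $w\ge1/|\theta|$ and $w\gg d$. Suppose that $\tau(z)\le w$ and $\tau(z')\gg\sigma$, and let $z^\pm$ be the rounded midpoints of $z$ and $z'$. We claim that
\begin{align}\label{gain}\pi(z)\pi(z')\ll(w/\sigma)^{1/3}\pi(z^-)\pi(z^+).\end{align}
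Write $\P_z$ for the law of the sum of the rows of the block. Choose an interval $I$ of length $4w$ with $\P_z(I)\ge\frac34$, and tile $\R$ by intervals $I_n$ of length $w$. The $d$-neighborhoods $J_n$ of the sets $(I+I_n)/2$ have bounded overlap. By \eqref{PL},
\[\tfrac34\pi(z)\pi(z')\P_{z'}(I_n)\le\pi(z^-)\pi(z^+)\P_{z^-}(J_n)\P_{z^+}(J_n).\]
Esseen's inequality \cite{Es} bounds the mass of an interval of length $w$ by $O(w\int_{-1/w}^{1/w}|\phi|)$. So $\P_{z'}(I_n)\ll(w/\sigma)^{1/3}$, and $\sum_n\P_{z'}(I_n)^{1/2}\gg(\sigma/w)^{1/6}$. Taking square roots above and summing proves \eqref{gain}.

For a set $S$ of blocks, apply \eqref{PL} to the rows outside them, weighted by $\prod_S\pi$. With \eqref{gain} this gives
\begin{align}\label{rare}\P(\tau\le w\text{ throughout }S)\;\P(\tau\gg\sigma\text{ throughout }S)\ll(w/\sigma)^{|S|/3}.\end{align}
First take $|S|=1$ and $w$ a small multiple of $\sigma$. It follows that all $m$ blocks have $\tau\gg\sigma$ with probability at least $\frac12$. Now take $w=\sigma T^{-1/7}$. By \eqref{rare}, outside an event of probability $O(T^{-m/42})$, at least $m/2$ blocks have $\tau>w$. At most two of these can affect the first row or the first column. Each of the others contributes a factor at most $QT^{-2/7}$ to the conditional characteristic function. Taking $m$ large gives (b).

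\emph{Step 2.} We prove (a) for small $|\theta|$ by induction on $|\lambda|$. We may assume $T\ge1$. Take $\eps$ from Step 1 with $N=1$. By \eqref{AB},
\begin{align}\label{onerow}|\phi(\theta)|\ll\P(x_1=\lambda_1)/|\theta|.\end{align}
If $\lambda_1+\ell>\eps\sigma$, then Lemma \ref{size}, for $\lambda$ or its transpose, gives $|\phi|\le Q/T$ with an absolute $Q\ge3$. Fix this $Q$. If $\lambda_1+\ell\le\eps\sigma$, then Step 1 gives $|\phi|\le QT^{-1/3}$ for $T\ge T_0$, where $T_0$ does not depend on $\theta_0$. Finally, the Fourier transform of a log-concave density of variance $1$ is at most $2/T$ at frequency $T$. So Lemma \ref{limit} gives $|\phi|\le3/T$ for $1\le T\le T_0$, once $\sigma$ exceeds some $\sigma_0$. The choice $\theta_0=1/\sigma_0$ closes the induction.

\emph{Step 3.} Let $|\theta|\ge\theta_0$. By \eqref{atom} and \eqref{onerow} we may assume that $\gamma_0\le\sigma^{1/3}$ for both $\lambda$ and its transpose. Then $\lambda_1+\ell\ll d\sigma^{1/3}$ and $\sigma\le|\lambda|\ll d^2\sigma^{1/3}$, so $d\gg\sigma^{1/3}$.

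There are at least $2^d$ choices of $\mu$, and at most $d^{O(\sqrt d)}$ of them have fewer than $\sqrt d$ removable cells. Call a row \emph{movable} if its neighbors leave it at least two values. A row with a removable cell is movable. Given the odd rows, each movable even row is, independently and with probability at least $\frac12$, shorter than the row above it, which is then movable. So at least $\sqrt d/8$ odd rows are movable, except with probability exponentially small in $\sqrt d$. Given the even rows, each of these contributes a factor bounded away from $1$. This completes (a), and Step 1 with $\theta_0=\pi$ gives (b).
\end{proof}

\begin{cor}\label{equi}
Let $\zeta\ne1$ be a fixed root of unity. Uniformly over intervals $I$, we have $\sum_{k\in I}\zeta^kp(k)=o(1)$ if $|\lambda|\to\infty$, and $\sum_{k\in I}\zeta^k\nabla p(k)=o(1/\sigma)$ if $d\to\infty$.
\end{cor}

\begin{proof}
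We may take $|I|\ll\sigma^2$. The sums are the integrals of $\phi$ and of $(1-e^{i\theta})\phi$ against a Dirichlet kernel centered at $\arg\zeta$. The kernel has $L^1$ norm $O(\log\sigma)$ and is bounded near $\theta=0$. So Lemma \ref{fourier} gives the first claim, and gives the second when $\lambda_1+\ell=o(\sigma)$. Otherwise we may assume $\lambda_1\gg\sigma$. Then \eqref{AB} writes $\nabla p$ as $O(1/\sigma)$ times a difference of two laws. Conditioning on $x_2$, which tends to infinity in probability, writes each as a mixture of translates of laws covered by the first claim.
\end{proof}

\subsection{Handling the slopes.}

The induction for the tails needs a class larger than shapes. A \emph{system} consists of a shape $\lambda$, integers $t\in\{2,3\}$ and $0\le z\le\lambda_t$, and a finite list of nonempty shapes called \emph{factors}. Each factor has one row, except that one factor may have two rows when $t=2$. A \emph{configuration} is a partition $\mu\subseteq\lambda$ with $x_t\ge z$, together with a subpartition of each factor. A shape is a system with $z=0$ and no factors. We also allow \emph{tied} systems. These have $t=2$, $z\ge1$, $\lambda_1=\lambda_2$, no factors, and the extra constraint $x_1=x_2$.

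Now $X$ is the total size of a uniform configuration, and $p,\sigma,\phi$ refer to it. Put $\xi_k:=(k-\E X)/\sigma$. Let $\nu$ and $\bar\mu$ be the parts of $\lambda$ and $\mu$ below row $t$. A sequence of systems is \emph{admissible} if $\sigma\to\infty$ and, in the tied case, also $d\to\infty$ and $\lambda_2-z\ll\sigma(\nu)$. It is \emph{rich} if $d$ or the number of factors tends to infinity, and \emph{poor} if both are bounded. Fix an admissible sequence.

The law of $\bar\mu$ has a density $D$ with respect to the uniform law on subpartitions of $\nu$. This density is proportional to the number $\omega(s)$ of choices for the top rows, where $s:=\nu_1-\bar\mu_1$. For $s\le s'$ we have $\omega(s)\le\omega(s')\ll(\frac{1+s'}{1+s})^3\omega(s)$. Since $s$ is log-concave under the uniform law, $D$ is bounded in $L^2$. So, by Lemma \ref{limit}, $|\bar\mu|$ still has exponential tails at scale $\sigma(\nu)$, and its limit laws at that scale have no atoms when $\sigma(\nu)\to\infty$. Applying Lemma \ref{size} to $\nu$ and to the top rows, we get
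\begin{align}\label{sigma}\sigma\asymp\sigma(\nu)+(\lambda_1-z)+\sigma(\text{factors}).\end{align}

Moreover $(X-\E X)/\sigma$ converges to a law with a log-concave density, which we call $f$. Indeed, if $\nu_1\asymp\sigma$, then the limit of $(\bar\mu_1,|\bar\mu|)$ and the top rows is a log-concave law times Lebesgue measure, restricted to a convex set. If $\nu_1=o(\sigma)$, then \eqref{shift} and monotone coupling show that $D$ does not change the limit of $|\bar\mu|$, and the top rows become independent of it and uniform on a polytope. The factors are independent of $\mu$ and have log-concave limits.

The \emph{lines} of a system are the rows of its factors and the rows and columns of the skew diagram $\lambda/(z^t)$. Two tied rows count as one line. All lines have length $O(\sigma)$. List the factors by decreasing size. We may assume that each line of fixed index is either \emph{long}, of length $\asymp\sigma$, or \emph{short}, of length $o(\sigma)$.

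If there are finitely many long lines, the remaining cells form the \emph{core}, and $\kappa$ denotes its part in $\nu$. The law of $\mu\cap\kappa$ has a density, with respect to the uniform law, which is bounded in $L^2$ and depends only on its first row and column. The core is \emph{negligible} if $\kappa$ and the short factors have total variance $o(\sigma^2)$. The sequence has \emph{type} $n$ if it has exactly $n$ long lines and a negligible core. Otherwise it has type $\infty$. A poor sequence has a core of $o(\sigma)$ cells.

\begin{lem}\label{local}
Consider an admissible sequence of type $n\ge2$.
\begin{enumerate}
\item[(a)] $\sigma^2\nabla p(k)$ is bounded, and tends to $0$ if $|\xi_k|\to\infty$. Hence $f$ is continuous and $\sigma p(k)-f(\xi_k)\to0$ uniformly.
\item[(b)] Suppose that $\xi_k\to\xi$ with $0<f(\xi)<\max f$. Then eventually $\nabla p(k)\ge0$ if $\xi$ is to the left of the maximum, and $\nabla p(k)\le0$ if it is to the right. If the sequence is rich, then $|\nabla p(k)|\gg\sigma^{-2}$.
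\item[(c)] For shapes with $d\to\infty$ and $n\ge4$, $f$ is $C^2$ and $\sigma^{j+1}\nabla^jp(k)-f^{(j)}(\xi_k)\to0$ uniformly for $j\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that there are finitely many long lines and the core is not negligible. Then $|\phi(\theta)|\ll(|\theta|\sigma)^{-4}$. If $\sigma(\kappa)\asymp\sigma$, this follows from Lemma \ref{fourier}(b) and Cauchy--Schwarz. Otherwise, divide the short one-row factors into four groups of variance $\asymp\sigma^2$, and use that a factor of length $m$ contributes at most $(1+c\theta^2m^2)^{-1/2}$. Fourier inversion now gives the convergence in (c), which implies (a) and (b).

In the other cases we choose finitely many long lines and condition on all other cells. If $n<\infty$, choose them all. If infinitely many are long, choose at least six, as follows. Take six long one-row factors, or the long rows among the first $J$, or the first $J$ columns. In the last two cases, Lemma \ref{size} lets us take $J$ so that line $J$ exceeds line $J+1$ by $\asymp\sigma$. Write $n$ for the number of chosen lines. They always have $\asymp\sigma^n$ fillings.

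We discard the configurations which omit a cell where a chosen column meets a chosen row or a tied row. In such a configuration $\mu$ lies in a bounded number of rows and columns, and two chosen lines (one, in the tied case) have bounded length. In the tied case they therefore contribute $o(\sigma^{-2})$ to each $p(k)$. In the untied case with $n\ge3$ they contribute $O(\sigma^{-3})$, and $o(\sigma^{-3})$ if $d\to\infty$. With $n=2$ they have total mass $O(\sigma^{-2})$ and concentrate at the lower end of the support of $f$. None of this affects the claims.

The chosen lines now form independent chains $y_1\ge\dots\ge y_m$, with each $y_i$ confined to an interval. A tied line has weight $2$ in $X$, and every other line has weight $1$. Summing geometric series from $y_1$ downwards, as in \cite{Zb}, writes their generating function as a sum of $O(1)$ terms
\begin{align}\label{terms}\pm q^v\prod_{i=1}^n(1-q^{e_i})^{-1}.\end{align}
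Along each chain $e_1$ is the weight of $y_1$, and $e_{i+1}\in\{1,e_i+1\}$. So the poles other than $q=1$ have order at most $n/2$, or $(n+1)/2$ in the tied case. For $j<n$, multiply \eqref{terms} by $(1-q)^j$ and use partial fractions. The coefficient of $q^k$ vanishes for $k<v$, and for $k\ge v$ it is
\begin{align}\label{quasi}\pm\frac{(k-v)^{n-1-j}}{(n-1-j)!\prod e_i}+(\text{lower powers of }k-v)+\sum_{\zeta\ne1}\zeta^{k-v}P_\zeta(k-v),\end{align}
where $\deg P_\zeta$ is less than the order of the pole.

Take $n\ge3$, and either $j=1$, or $j=2$ for a shape with $d\to\infty$. Then $\deg P_\zeta\le n-1-j$, and equality is possible only for a rich sequence of finite type. In that case the periodic terms average out over the core. To see this, fix everything except the cells of $\kappa$ outside its first row and column, or except the short one-row factors. This fixes $v$. In the first case we are left with a shape whose size tends to infinity in probability, by comparison with a $d\times d$ square, and we use Corollary \ref{equi} and summation by parts. In the second case we are left with a unimodal law whose maximum tends to $0$, and the same estimate holds. So only the leading terms of \eqref{quasi} contribute to $\sigma^{j+1}\nabla^jp$. For $j\le n-2$ they give uniformly Lipschitz functions of $\xi_k$, and the conditional laws have supports of length $O(\sigma)$. Weak convergence therefore improves to uniform convergence to $f^{(j)}$. This proves the lemma for $n\ge3$.

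Let $n=2$. The conditional count at size $k$ is the number of lattice points on a slice of a convex polygon. It equals $\lfloor U(k)\rfloor-\lceil L(k)\rceil+1$, where $[L(k),U(k)]$ is the range of the first variable (the tied one, if there is one). Here $U$ is concave, $L$ is convex, and both are piecewise linear with slopes in $\{0,\frac13,\frac12,1\}$. This gives (a). By concavity and convergence of the polygons, the slopes of $U-L$ near the point in (b) have the required sign and are bounded away from $0$. For a rich sequence the piecewise periodic rounding errors average out as above, which gives (b). A poor sequence is untied, so $U$ is integer-valued with slopes $0$ and $1$. The count is then nondecreasing where $U'>L'$, and nonincreasing where $U'<L'$. Since the core has $o(\sigma)$ cells, this holds for every filling of the core.
\end{proof}

\begin{prop}\label{slopes}
Along an admissible sequence $\max p\asymp1/\sigma$. For each $\eps>0$, eventually $\{p\ge s\max p\}$ is an interval for all $s\in[\eps,1-\eps]$. If the sequence is rich, then $\max|\nabla p|=o(1/\sigma)$.
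\end{prop}

\begin{proof}
For type at least $2$ this follows from Lemma \ref{local}. In type $1$ the long line is not tied, by admissibility. Let $b$ be its length, and let $R$ be the number of fillings of the core. Let $\sigma'=o(\sigma)$ be the standard deviation of the size of a uniform filling of the core, plus the length of the longest other line. Given the core, the long line ranges over an interval with endpoints $O(\sigma')$ and $b-O(\sigma')$. So the number $a(k)$ of configurations of size $k$ satisfies, after a translation,
\[\nabla a(k)=R\,(U(k)-V(k-b)),\]
where $U,V$ are probability distributions with second moments $O(\sigma'^2)$ which do not depend on $b$. In particular $\max a\sim R$. For a poor sequence the two terms have disjoint supports, and $a$ is unimodal.

For a rich sequence, shorten the long line to any length $b'\in[C\sigma',2C\sigma']$, where $C$ is a large constant. (If it is the first row of $\nu$, reduce $z$ and the top rows by the same amount.) This leaves $U$ and $V$ unchanged. It gives a rich admissible sequence of type at least $2$, with standard deviation $\asymp\sigma'$. Apply Lemma \ref{local}(a) to $U(k)-V(k-b')$, and average over $b'$ with $k$ or $k-b'$ held fixed. We find that $U(k)$ and $V(k)$ are $O(1/\sigma')$, and are $o(1/\sigma')$ when $|k|/\sigma'\to\infty$. With $C$ large in terms of $\eps$, Lemma \ref{local}(b) shows that each of $U,V$ is $\gg1/\sigma'$ between its $\eps/2$ and $1-\eps/2$ quantiles. Hence, wherever $\eps\le a(k)/R\le1-\eps$,
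\begin{align}\label{edge}\nabla a(k)\gg R/\sigma'\ \text{ on the left,}\qquad-\nabla a(k)\gg R/\sigma'\ \text{ on the right.}\end{align}
The claims follow.
\end{proof}

For small $\eps$ the interval $\{p\ge\eps\max p\}$ carries nearly all of the mass. So along an admissible sequence
\begin{align}\label{where}
\begin{aligned}
p(k)\gg1/\sigma&\ \Longrightarrow\ k=\E X+O(\sigma),\\
p(k)=o(1/\sigma)&\ \Longrightarrow\ \min(\P(X\le k),\P(X\ge k))=o(1).
\end{aligned}
\end{align}

\subsection{Handling the tails.}

Call a system \emph{good} if $\{p\ge s\max p\}$ is an interval for all $0<s\le\frac12$. Part (a) below, together with Proposition \ref{slopes}, proves Theorem \ref{almost}.

\begin{prop}\label{tails}\leavevmode
\begin{enumerate}
\item[(a)] All but finitely many shapes are good.
\item[(b)] Along an admissible sequence of tied systems with $z=1$, if $p(k+1)=o(1/\sigma)$ and $\P(X>k)=o(1)$, then eventually $p(k+1)\le p(k)$.
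\end{enumerate}
\end{prop}

\begin{proof}
(a) The \emph{reserve} of an untied system is the total number of columns of its factors, plus the number of columns of $\lambda$ whose length is not in $\{t,t+2,t+4,\dots\}$. A shape has reserve at least $\lambda_1/2$ for one of the two choices of $t$. Since we may transpose, it is enough to find $M$ such that all systems of reserve at least $M$ are good.

Put $b:=\lambda_t$. Each of the following restrictions produces, up to a translation of $X$, a system of no smaller reserve.
\begin{itemize}
\item $x_t\ge s$, where $z<s\le b$. This only changes $z$.
\item $x_t<s$, where $z<s\le b$. This shortens some columns to length $t-1$.
\item $x_{t+2j}<b$, where $j\ge1$. This shortens column $b$ to length $t+2j-1$.
\item $x_{t+2j}=b$, where $j\ge0$. The shape $(\lambda_i-b)_{i<t}$ becomes a factor, and the rows below row $t+2j$ become the new $\lambda$, with $t=2$ and $z=0$.
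\end{itemize}
If $z=b$, the last restriction with $j=0$ is vacuous, and we use it to rewrite the system. So we may assume that $z<b$ or that $\lambda$ is empty. In the second case $p$ is unimodal. Indeed, a shape with two rows is unimodal by \eqref{AB}, and convolution with a uniform distribution on an interval preserves unimodality.

If $z<b$, we claim that two complementary restrictions from the list both have probability at least $\frac1{10}$. Counting the choices for the rows above row $t$ gives $\P(x_t=s)\le3\P(x_t=s+1)$ for $z\le s<b$. So if $\P(x_t=b)\le\frac9{10}$, some event $x_t\ge s$ has probability in $[\frac9{40},\frac9{10}]$. Otherwise consider the length of column $b$ of $\mu$. Removing cells from its end shows that each value $i\ge t$ has probability at most $\P(x_t<b)<\frac1{10}$. So some event $x_{t+2j}=b$ has probability in $[\frac7{10},\frac9{10}]$. Note that then $\lambda_{t+2j+1}=b$.

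Suppose that for each $M$ some system of reserve at least $M$ is not good, and take one with the fewest configurations. By \eqref{sigma} these form an admissible sequence. The claim gives $p=p_1+p_2$, where each $p_i$ has mass at least $\frac1{10}$ and is good by minimality. Chebyshev's inequality gives $\max p_i\gg1/\sigma\asymp\max p$. So, for a small fixed $\eps$, the set $I:=\{p\ge\eps\max p\}$ contains both sets $\{p_i\ge\frac12\max p_i\}$. It is an interval by Proposition \ref{slopes}. To its left both $p_i$ are nondecreasing, and to its right both are nonincreasing. This handles the levels $s\le\eps$, and Proposition \ref{slopes} handles the rest. So $p$ is good, a contradiction.

(b) Fix a large $C$ with $\lambda_2\le C\sigma(\nu)$ along the sequence. For large $M$, every tied system with $z\ge M$, $d\ge M$ and $\lambda_2\le C\sigma(\nu)$ is good, by the same induction. Indeed, the first three restrictions preserve this class: if $\nu$ changes, then afterwards $\lambda_2=\nu_1\le C\sigma(\nu)$ by Lemma \ref{size}. The fourth leaves a shape with at least $M$ columns, which is good by (a).

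Fix such an $M$. The part of $p$ with $x_2\ge M$ is good and has mass $1-o(1)$. So it does not increase from $k$ to $k+1$. For each $y<M$, monotonicity gives $\P(X>k\mid x_2=y)=o(1)$. The part with $x_2=y$ is a translate of the sequence of a shape with fewer than $M$ columns and with $\ell-2$ rows. Some column of this shape exceeds the next by at least $E:=(\ell-2)/M$. Removing a cell from that column injects each of the top $E$ ranks into the rank below. These ranks have probability $\gg_M1$, since we may fill the last $M^{-2}$ fraction of the columns by any subpartition of the correspondingly scaled shape. So $k+1$ lies among or above them, and this part does not increase either.
\end{proof}

\subsection{Handling the bulk.}

Say that $f$ has a \emph{flat maximum} at $\xi_0$ if $f(\xi_0)=\max f$ and $f(\xi_0+h)=f(\xi_0)-o(h^2)$ as $h\to0$.

\begin{prop}\label{strict}
Consider a sequence of shapes with $d\to\infty$, and a real number $\xi_0$. If the first row is long, assume that the limit law of $(X-\E X)/\sigma$, conditioned on that row being full, gives positive mass to $(-\infty,\xi_0)$. Assume the same for the first column. Then $f$ does not have a flat maximum at $\xi_0$.
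\end{prop}

We first deduce Theorem \ref{main} from this. Suppose that there are nonunimodal shapes with $d\to\infty$. Choose $k$ with $a(k-1)>a(k)\le a(k+1)$ and with some later term larger than $a(k)$. By Theorem \ref{almost}, $a(k)\sim\max a$. Let $\xi_k\to\xi_0$. In the notation of \eqref{AB},
\begin{align}\label{dip}A(k)<B(k),\qquad A(k+1)\ge B(k+1).\end{align}
Let $N:=\sum A=\sum B$. If the first row is long, then $\max a\gg N$ by Lemma \ref{size}. Both sums below are at least $a(k)$, so
\begin{align}\label{mass}\sum_{j\le k}A(j)\gg N,\qquad\sum_{j>k}B(j)\gg N.\end{align}
Let $\nu:=(\lambda_3,\lambda_4,\dots)$, and let $m_\nu$ be the mean size of its subpartitions.

\emph{Step 1: we have $\lambda_2\ll\sigma(\nu)$.} Suppose instead that $\lambda_2/\sigma(\nu)\to\infty$. Then the first row is long, by \eqref{sigma}. Let $g$ be the coefficient sequence of $G_\nu$, with sum $R$, and put $k':=k-2\lambda_2$. Each value $x_2=y\ge\nu_1$ contributes $g(k-2y)$ to $A(k)$, and smaller values contribute no more than this. By \eqref{mass}, $k-m_\nu\gg\lambda_2$. So Corollary \ref{equi} shows that $A(k)$ and $A(k+1)$ both equal
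\begin{align}\label{half}\tfrac12\sum_{j\ge k'}g(j)+o(R).\end{align}
The sequence $B$ is a translate of that of the shape $(\lambda_2,\nu)$. This has type $1$, with $\max B\sim R$ and $\sigma'\asymp\sigma(\nu)$. By \eqref{dip}, $B(k+1)\le(\frac12+o(1))R$. So \eqref{mass} and Theorem \ref{almost} give $\nabla B(k+1)\ge0$, and therefore $\nabla A(k+1)>\nabla B(k+1)\ge0$.

By Proposition \ref{tails}(b), the values $y\le\nu_1$ together contribute at most $0$ to $\nabla A(k+1)$. Using the second part of Corollary \ref{equi} with $\zeta=-1$, we get
\[0<\nabla A(k+1)\le\sum_{\nu_1<y\le\lambda_2}\nabla g(k+1-2y)=-\tfrac12g(k')+o(R/\sigma(\nu)).\]
Thus $g(k')=o(\max g)$, and $g$ has an ascent after $k'$. Since $\nu$ is good, $k'$ lies in its lower tail. So \eqref{half} is $\sim R/2$, and $B(k+1)\sim R/2$ by \eqref{dip}. Now \eqref{edge} gives $\nabla B(k+1)\gg R/\sigma(\nu)$, whereas $\nabla A(k+1)=o(R/\sigma(\nu))$. This is a contradiction.

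\emph{Step 2: if the first row is long, then}
\begin{align}\label{both}\sigma(\nu)\asymp\sigma\qquad\text{and}\qquad A(k)\sim B(k)\asymp N/\sigma.\end{align}
Apart from its constant term, $A$ counts a tied system with $z=1$, which is admissible by Step 1. By Proposition \ref{slopes}, both $A$ and $B$ have maximum $\asymp N/\sigma(\nu)$ and increments $o(N/\sigma(\nu))$. By \eqref{dip},
\begin{align}\label{either}A(k+1)>A(k)\qquad\text{or}\qquad B(k+1)<B(k).\end{align}
In the first case \eqref{where}, \eqref{mass} and Proposition \ref{tails}(b) give $A(k+1)\gg\max A$. In the second case \eqref{where}, \eqref{mass} and Proposition \ref{tails}(a) give $B(k)\gg\max B$. Either way \eqref{dip} gives $A(k)\sim B(k)\asymp N/\sigma(\nu)$. By \eqref{where}, $k$ is then within $O(\sigma(\nu))$ of both $m_\nu$ and $m_\nu+\lambda_1$. This proves \eqref{both}. The same holds for a long first column, with sequences $A',B'$ in place of $A,B$.

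\emph{Step 3: each type $n$ is impossible.} If $n\ge4$, Lemma \ref{local}(c) gives $f(\xi_0)=\max f$ and $f''(\xi_0)\ge0$. So the maximum is flat. But \eqref{both} and Lemma \ref{local}(a), applied to $B$ and $B'$, verify the hypotheses of Proposition \ref{strict}.

If $n\le2$, then \eqref{both} leaves only the case of one long row and one long column. Let $R$ count the fillings of the core. Each of $A,B,A',B'$ has type $1$ and maximum $\sim R$. By \eqref{mass}, \eqref{either} and \eqref{edge}, one of $A(k),B(k)$ is $\sim R$. Hence both are, and likewise $B'(k)\sim R$. Complete a uniform filling of the core by a full first column and the shortest possible first row, and let $Y$ be the resulting size. Since $\xi_0$ is interior to the support of $f$,
\[A(k)=R\,\P(Y\ge k)+o(R),\qquad B'(k)=R\,\P(Y<k)+o(R).\]
These cannot both be $\sim R$.

Let $n=3$. By \eqref{quasi}, up to a positive factor and an error $o(1)$, the quantity $\sigma^3\nabla^2p(k+1)$ is a sum of terms $\pm\rho/\prod e_i$ with $\rho\in[0,1]$. Measure sizes in units of $\sigma$, starting from the mean size of the core, and let $x$ be the limiting position of $k$. Then $\rho\to1$ for terms located before $x$, and $\rho\to0$ for terms located after $x$. Up to transposition there are two cases.

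Suppose that there are three long rows, of limiting lengths $a\ge b\ge c$. The positive terms are $\frac16$ at $0$, and terms at $2b+c$, $a+2c$ and $a+b$. There is a term $-\frac12$ at $a$. By \eqref{both}, $a<x<2b+c$. Put $m:=\min(a+b,a+2c)$. In this normalization the limit of $B$ equals $(m-a)/2\ge c/2$ at $m$, with equality only if $b=c$. The limit of $A$ is at most $c/2$, and at most $c/3$ if $b=c$. So the limit density is strictly decreasing at $m$, and $x<m$. The sum is therefore at most $\frac16-\frac12+o(1)$.

Suppose that there are two long rows $a\ge b$ and a long column $c$. The positive terms are $\frac12$ at $0$, and terms at $a+b$, $2b+c$ and $a+c$. There is a term $-1$ at $a$. Again $a<x<2b+c$. The limit density $g$ of the two rows is supported on $[0,a+b]$ and strictly decreases on $[a,a+b]$. By \eqref{both} for the column, $g(x)=g(x-c)>0$. So $x<a+b$ and $x<a+c$, and the sum is at most $\frac12-1+o(1)$.

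In both cases $\nabla^2p(k+1)<0$, contrary to the choice of $k$. This proves Theorem \ref{main}, given Proposition \ref{strict}. The proposition rests on two lemmas.

\begin{lem}\label{unbounded}
If $\lambda_1+\ell=o(\sigma)$, then the limit law of $(X-\E X)/\sigma$ is unbounded below.
\end{lem}

\begin{proof}
By a diagonal argument, the set of all such limit laws is compact. If some member is bounded below, take one whose support starts furthest to the right, and a sequence converging to it. This law is not that of $\alpha_1Y_1+\alpha_2Y_2$ with $\alpha_i>0$ and $Y_1,Y_2$ independent members, because $\alpha_1^2+\alpha_2^2=1$ forces $\alpha_1+\alpha_2>1$.

Call a diagonal $c$ \emph{central} if the sums of the diagonals on its two sides both have variance $\gg\sigma^2$. At a central diagonal, $s_c\gg\sigma$ whenever $\beta_c>0$. Otherwise conditioning on contact would preserve the limit law and split it as above. Likewise $u_c\gg\sigma s$, where $s^2:=\Var h_c$. Otherwise, since $h_c$ is log-concave, the increasing function $\E[X\mid h_c]$ would be within $o(\sigma)$ of $\E X$ in probability, and we could condition on a typical value of $h_c$.

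A central $c$ exists, since $h_c\le d=o(\sigma)$. Put $L:=\sigma/s\to\infty$ and $\Gamma_n:=\Cov(h_c,h_{c+n})$. After transposing, $\sum_{n\ge0}\Gamma_n\gg Ls^2$. By Lemma \ref{rough}, $\Gamma_n$ is convex and nonincreasing, with $\Gamma_0=s^2$ and $\sum n\Gamma_n\le L^2s^2$. So for a small fixed $\eps$,
\[\Gamma_n\gg s^2\quad\text{and}\quad\Gamma_n-\Gamma_{n+1}\gg s^2/L\qquad(0\le n\le\eps L).\]
In particular $L\ll\lambda_1+\ell=o(\sigma)$. Cut $[c,c+\eps L]$ into thirds $J_1,J_2,J_3$. Any two diagonals in this range have covariance $\gg s^2$, so all of $J_2$ is central. The sum of the steps $\eta_i$ over $J_1$, or over $J_3$, has covariance $\gg s^2$ with $h_c$, and so has variance $\gg s^2$. By \eqref{neg}, the variances $\chi_i:=\Var\eta_i$ sum to $\gg s^2$ over each of $J_1,J_3$. They form a unimodal sequence, since $\E\eta_i$ is monotone by \eqref{contact}. Hence $\chi_i\gg\sigma^2/L^3$ on $J_2$.

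Put $N_i:=\eps'(\sigma^2/\chi_i)^{1/3}$ with $\eps'$ small. Start at the center of $J_2$. As long as some $i'$ within $2N_i$ of the current point $i$ has $\chi_{i'}>8\chi_i$, move there. Each move halves $N_i$, so we stop well inside $J_2$. Write $N,\chi$ for the final values, and $I$ for the interval of radius $N$ about the final point. Then $N^3\chi\asymp\sigma^2$ and $N=o(\sigma)$. Sum the second identity in \eqref{contact} against a bump which equals $1$ on $I$, is supported on the doubled interval, and has second differences $O(N^{-2})$. Since $r_i\le2\chi_i$ and $\sum u_i=\sigma^2$, we get
\[\sigma\sum_{i\in I}\beta_i\ll\sigma^2/N^2+N\chi,\qquad\text{so}\qquad\sum_{i\in I}\beta_i\ll\sigma/N^2=o(\chi).\]

Thus $\E\eta_i$ varies by $o(\chi)$ on $I$, and $N\chi\to\infty$. By \eqref{neg}, with probability $1-o(1)$ the steps in $I$ span a rectangle whose sides tend to infinity and whose variance is $\asymp\sigma^2$. Rearrange these steps uniformly, ignoring $\lambda$. By monotonicity, the resulting size stochastically dominates $X$. Given the other steps it is asymptotically normal, with variance $\asymp\sigma^2$. Its conditional mean exceeds that of $X$ by $\ll N^2\sum_I\beta_i\ll\sigma$ on average. So $\P(X<\E X-u\sigma)$ stays bounded away from $0$ for every fixed $u$, a contradiction.
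\end{proof}

The second lemma is an infinitesimal form of the equality case in Pr\'ekopa's theorem.

\begin{lem}\label{plane}
Let $H$ be a log-concave density on $\R^2$, and put $F(\xi,y):=\int_{-\infty}^yH(\xi,s)\,ds$. Suppose that $f(\xi):=F(\xi,\infty)$ has a flat maximum at $0$. Then there is $v\in\R$ such that, for all $h$ and $y$,
\begin{align}\label{slide}0\le F(0,y)-F(h,y+hv)\le f(0)-f(h).\end{align}
In particular the support of $H$ lies in the strip of slope $v$ through its slice at $0$.
\end{lem}

\begin{proof}
Both $F$ and $f-F$ are log-concave. Let $y$ be interior to the slice at $0$. Each of the two functions is bounded above by an exponential of an affine function which agrees with it at $(0,y)$. Their sum $f$ has zero gradient there, so the gradients of these two bounds are opposite. The first has $y$-component $H(0,y)>0$. So both bounds are constant along a line of some slope $v(y)$, which gives \eqref{slide} with $v=v(y)$.

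Let $y'$ be near $y$, put $\bar y:=(y+y')/2$, and let $\delta:=v(y)-v(y')$. Apply concavity of $\log F$ to the points $(h,y+hv(y))$ and $(-h,y'-hv(y'))$. Since $H(0,\cdot)$ is locally Lipschitz,
\[\log F(0,\bar y+h\delta/2)\ge\log F(0,\bar y)-O(|y-y'|^2)-o(h^2).\]
Choosing the sign of $h$ gives $|h\delta|\ll|y-y'|^2+o(h^2)$. Take $|h|=C|y-y'|$, let $y'\to y$, and then let $C\to\infty$. We get $v'(y)=0$, so $v$ is constant. Monotonicity in $y$ extends \eqref{slide} beyond the slice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strict}]
Suppose that the maximum is flat, and translate so that $\xi_0=0$.

\emph{No long lines.} Choose a row $j$ such that the sums of the rows above it and below it both have variance $\gg\sigma^2$. Let $(z,y_1,y_2)$ be the limit of the standardized $x_j$ and of these two sums in units of $\sigma$, centered so that $\xi=y_1+y_2$. We assume that $\Var x_j\to\infty$. (Otherwise Lemma \ref{rough} shows that $x_j$ moves the conditional means by $O(\ell)=o(\sigma)$. Then $y_1,y_2$ are independent, and the argument applies with $z$ deleted.)

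The limit is log-concave by \eqref{mid}. The conditional laws given $x_j$ are monotone in $x_j$, so by Helly's theorem they converge for almost every $z$. Hence $y_1,y_2$ are independent given $z$. By Lemma \ref{rough}, neither is a function of $z$. So the limit has a density $H=H_1(z,y_1)H_2(z,y_2)$ on an open convex set
\[\Omega=\{(z,y_1,y_2):(z,y_1)\in\Omega_1,\ (z,y_2)\in\Omega_2\}.\]
By Lemma \ref{unbounded}, applied to the conditional laws, $\Omega$ is closed under decreasing $y_1$ or $y_2$. Let $S:=\Omega\cap\{\xi=0\}$.

Apply Lemma \ref{plane} to the marginal $(\xi,Y)$, for every linear form $Y$ not proportional to $\xi$. By \eqref{slide} and exponential decay, the slope it produces is the derivative of $\E[Y\mid\xi]$ at $0$. So it equals $Y(v)$ for a single vector $v$ with $\xi(v)=1$. The statement about supports gives $\Omega\subseteq S+\R v$. On the plane $\xi=0$ put $H^h(\omega):=H(\omega+hv)$. By \eqref{slide} and exponential decay, the Fourier transform of $H^h-H^0$ at frequency $\theta$ is $o(h)(1+|\theta|)$. So $(H^h-H^0)/h\to0$ in distributions, and both one-sided derivatives of $H$ along $v$ vanish almost everywhere on $S$. By log-concavity,
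\[H^h\le H^0,\qquad\int_S(H^0-H^h)=f(0)-f(h)=o(h^2).\]

Let $D_h\ge0$ be the second difference of $-\log H$ with step $hv$. Its integral over any compact subset of $S$ is therefore $o(h^2)$. If $(z,y_1,y_2)\in\Omega$ and $y_1+y_2>0$, then the product form of $H$ gives
\[D_h(z,y_1,y_2)+D_h(z,-y_2,-y_1)=D_h(z,y_1,-y_1)+D_h(z,-y_2,y_2).\]
All four points lie in $\Omega$, and the last two lie in $S$. So $D_h/h^2\to0$ locally in $L^1$ on $\Omega\cap\{\xi>0\}$. Thus $\log H$ is affine along $v$ there, and hence constant along $v$.

Finally let $(z,y_1,y_2)\in\Omega$. For large $s$ the point $(z,y_1,-s-y_1)$ lies in $\Omega\subseteq S+\R v$, so adding $sv$ takes it into $S$. The same holds for $(z,-s-y_2,y_2)$. By the form of $\Omega$, it follows that $(z,y_1,y_2)+sv\in\Omega$. So the rays from $S$ in direction $v$ never leave $\Omega$, and $f$ is constant on $[0,\infty)$. This is absurd.

\emph{Long lines.} Suppose that the first row is long, with $\lambda_1/\sigma\to\alpha$. Consider the limit law of $(\xi,x_1/\sigma)$, which is log-concave by Lemma \ref{limit}. Take a fixed $J$ with $\lambda_J-\lambda_{J+1}\asymp\sigma$. Given the lower rows, the first $J$ rows are asymptotically uniform on a convex polytope with a facet $x_1=\lambda_1$. So the support of the limit contains $(\xi,\alpha)$ for every $\xi$ in the support of the conditioned law. That law has mass to the left of $0$ by hypothesis, and to the right of $0$ by monotonicity. Hence $v=0$ in Lemma \ref{plane}.

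Fix $y>0$. The event $x_1\le y\sigma$ has probability bounded below, as we see by taking $J$ with $\lambda_{J+1}\le y\sigma/2$. By \eqref{slide}, the shapes obtained by truncating the rows at length $y\sigma$ still have a flat maximum at $0$. By monotonicity they still satisfy the hypothesis on the first column. So we may truncate the columns at $y\sigma$ as well.

The truncated law is stochastically below the original one and has its maximum at $0$, while $f$ has mass to the left of $0$. So its standard deviation is $\gg\sigma$, uniformly in $y$. For small $y$ the truncated sequence therefore has type at least $4$, and Lemma \ref{local}(c) applies to it. Now let $y\to0$ slowly. We obtain shapes with no long lines, and points at which $\sigma p\gg1$, $\sigma^2\nabla p\to0$ and $\sigma^3\nabla^2p\to0$. By Lemma \ref{local}(c) their limit density has a flat maximum. This contradicts the first case.
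\end{proof}

\end{document}
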